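\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\EVol}{EVol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{\textsf{The equivariant volumes of Coxeter permutahedra}}
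\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the volume and the Ehrhart quasipolynomial of the slice of a Coxeter permutahedron fixed by a symmetry, by one formula valid for all crystallographic root systems and all symmetries. For a permutation acting on the usual permutahedron, the volume formula has a single term: the number $n^{m-2}\gcd(l_1,\ldots,l_m)$ of Ardila, Schindler, and Vindas-Mel\'endez. We give closed forms in the classical types, and we also compute the equivariant volumes of the convex hull of an arbitrary Weyl group orbit.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a reduced crystallographic root system spanning a Euclidean space $V\neq 0$, with Weyl group $W$, root lattice $Q$, and half-sum of positive roots $\rho$. Its \emph{Coxeter permutahedron} is
\[
\Pi_\Phi:=\conv\{w\rho : w\in W\}=\sum_{\alpha\in\Phi^+}\left[-\tfrac{\alpha}{2},\tfrac{\alpha}{2}\right].
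\]
It carries an action of the group $\Aut(\Phi)\supseteq W$ of isometries that preserve $\Phi$.

\begin{definition}
The \emph{fixed polytope} of $g\in\Aut(\Phi)$ is $\Pi_\Phi^g:=\{x\in\Pi_\Phi : gx=x\}$. Likewise, $S^g$ denotes the set of points fixed by $g$ in any subset $S\subseteq V$.
\end{definition}

In type $A_{n-1}$, the polytope $\Pi_\Phi$ is a translate of the usual permutahedron $\Pi_n$. Ardila, Schindler, and Vindas-Mel\'endez \cite{ASV} showed that a permutation $\sigma$ with cycle lengths $l_1,\ldots,l_m$ has
\begin{equation}\label{eq:ASV}
\Vol\Pi_n^\sigma=n^{m-2}\gcd(l_1,\ldots,l_m).
\end{equation}
Our main result extends \eqref{eq:ASV} to every $\Phi$ and every $g$. We scale the inner product so that $Q$ lies in its dual lattice $Q^*$, and we measure volumes with respect to a fixed lattice $M$ with $Q\subseteq M\subseteq Q^*$.

Let $Q_0=Q\cap(V^g)^\perp$. Call a lattice $L$ with $Q_0\subseteq L\subseteq Q$ \emph{admissible} if $Q_0$ and $\Phi\cap L$ generate a subgroup of finite index in $L$. There are finitely many admissible lattices. Since $gx-x\in Q_0$ for all $x\in Q$, the root system $\Phi\cap L$ is $g$-stable. Grouping its irreducible components into $g$-orbits, write $\Phi\cap L=\Psi_1\sqcup\cdots\sqcup\Psi_s$, and set
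\[
h_g(L):=\prod_{i=1}^s h(\Psi_i)^{\dim(\Span\Psi_i)^g},\qquad\text{where}\qquad h(\Psi):=\frac{1}{\rank\Psi}\sum_{\alpha\in\Psi^+}\langle\alpha,\alpha\rangle .
\]
When the roots have squared length $2$, the number $h(\Psi_i)$ is the Coxeter number of each component of $\Psi_i$. Finally, for a finite abelian group $A$ whose $p$-part is a sum of $r_p$ nontrivial cyclic groups, set
\[
c(A):=\frac1{|A|}\prod_{p\text{ prime}}(1-p)(1-p^2)\cdots(1-p^{r_p}).
\]

\begin{theorem}\label{thm:main}
For every root system $\Phi$ and every $g\in\Aut(\Phi)$,
\[
\Vol\Pi_\Phi^g=\frac{1}{[(Q^*)^g:M^g]}\sum_L c(Q/L)\,h_g(L),
\]
where $L$ ranges over the admissible lattices of finite index in $Q$.
\end{theorem}

For a permutation in type $A$, the only such lattice is $Q$, and this is why \eqref{eq:ASV} is a product. The other classical cases also have a closed form. To state it, we attach numbers $l_0,l_1,\ldots,l_m$ and $N$ to $g$ as follows. A cycle of a signed permutation is \emph{positive} or \emph{negative} according to the product of its signs.
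\begin{itemize}
\item Let $\Phi$ be $B_n$, $C_n$, or $D_n$ in the standard coordinates, let $M=\Z^n$, and let $g$ be any signed permutation. Then $l_1,\ldots,l_m$ are the lengths of the positive cycles, $l_0$ is the total length of the negative cycles, and $N$ is $2n$, $2n+1$, or $2n-1$, respectively.
\item Let $\Phi=A_{n-1}$, let $M=Q$, and let $g=-\sigma$ with $\sigma\in S_n$. Then $2l_1,\ldots,2l_m$ are the even cycle lengths of $\sigma$, $l_0$ is the sum of its odd cycle lengths, and $N=n$.
\end{itemize}

\begin{theorem}\label{thm:classical}
In each of these four cases,
\[
\Vol\Pi_\Phi^g=N^m-\sum_{k=1}^m(2k-3)!!\,E_k(l_1,\ldots,l_m)\,N^{m-k},
\]
where $E_k$ is the $k$th elementary symmetric polynomial and $(-1)!!=1$.
\end{theorem}

One may also replace $\rho$ by any point $\lambda=\lambda_1\omega_1+\cdots+\lambda_r\omega_r$, where the $\omega_i$ are the fundamental weights and the $\lambda_i\geq0$ are real. Take $M=Q$ and $\Pi(\lambda):=\conv(W\lambda)$. The $r$-dimensional volume $\mathcal V(\lambda)$ of $\Pi(\lambda)$ is a polynomial in the $\lambda_i$, computed by Postnikov \cite{Postnikov}. A cone $\tau$ of the Coxeter fan is $W$-conjugate to the cone on $\{\omega_i : i\notin K\}$ for a unique $K\subseteq[r]$; write $\partial_\tau=\partial_K:=\prod_{k\in K}\partial/\partial\lambda_k$.

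\begin{theorem}\label{thm:orbits}
For every such $\lambda$ and every $w\in W$, the $(\dim V^w)$-dimensional volume of $\Pi(\lambda)^w$ is
\[
\Vol\Pi(\lambda)^w=\frac{[\Lambda:Q+\Lambda^w]}{|W|}\sum_\tau\partial_\tau\mathcal V(\lambda),
\]
where $\Lambda$ is the weight lattice and $\tau$ ranges over the cones of the Coxeter fan whose span is $V^w$.
\end{theorem}

We refine Theorems \ref{thm:main} and \ref{thm:classical} to exact lattice point counts in Theorems \ref{thm:ehrhart} and \ref{thm:classicalehrhart}. These determine the equivariant Ehrhart theory, in the sense of Stapledon \cite{Sta11}, of every Coxeter permutahedron.

Ardila, Supina, and Vindas-Mel\'endez \cite{ASuV} found these counts for $S_n$ acting on $\Pi_n$. Elia, Kim, and Supina \cite{EKS} extended their work to graphic zonotopes, and stated the expectation that it should extend to other root systems. Clarke and K\"olbl \cite{CK} treated hypersimplices. For $g=1$, the lattice points in the classical types were counted in \cite{ACH,ABM}, and the volumes were studied by De Concini and Procesi \cite{DP} and by Chapuy and Douvropoulos \cite[Section 8]{CD}. The last paper combines a root system Laplacian with M\"obius inversion over reflection subgroups, and the case $g=1$ of Theorem \ref{thm:main} is a variant of its formula. We borrow this idea. We apply it to projections of root systems, which need not be root systems, and we invert over lattices, which makes the coefficients explicit.

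\subsection{Normalizing the volume}

Let $P$ be a polytope whose affine span is parallel to a subspace $Y$ spanned by vectors of $M$. We set $\Vol P:=\EVol(P)/\covol(M\cap Y)$, where $\EVol$ is Euclidean volume and $\covol$ is the Euclidean volume of a fundamental parallelotope. A point has volume $1$. For $M=Q$ in type $A$, this agrees with \cite{ASV}.

The vertices of $t\Pi_\Phi$ lie in the coset $t\rho+M$, so the Ehrhart quasipolynomial of the fixed polytope is
\[
\ehr_g(t):=|\,t\Pi_\Phi^g\cap(t\rho+M)\,|.
\]
For $M=Q$ and a permutation $\sigma$ in type $A$, it equals $|t\Pi_n^\sigma\cap\Z^n|$.

\subsection{Notation}

We write $\ov x$ for the average of the $g$-orbit of $x\in V$, which is the orthogonal projection of $x$ to $V^g$. We let $\Phi_0=\Phi\cap Q_0$, and we let $\rho_0$ be the half-sum of its positive roots. The cosets $\rho+Q$ and $\rho_0+Q$ do not depend on the choice of $\Phi^+$. A finite set of vectors $F$ generates the zonotope $Z(F)=\sum_{a\in F}[0,a]$, which we denote by $\square F$ when $F$ is linearly independent.

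\subsection{Organization}

Section \ref{sec:zonotope} describes $\Pi_\Phi^g$ as a zonotope. Sections \ref{sec:volume}, \ref{sec:classical}, and \ref{sec:orbits} prove Theorems \ref{thm:main}, \ref{thm:classical}, and \ref{thm:orbits}, respectively. Section \ref{sec:closing} discusses subgroups and three conjectures of Stapledon.

\section{A zonotope description of the fixed polytopes}\label{sec:zonotope}

If $P$ is convex and $g$-invariant, then averaging maps $P$ into $P^g$ and fixes $P^g$ pointwise. This gives the standard identity
\begin{equation}\label{eq:average}
P^g=\ov P .
\end{equation}

Pick $\xi\in V^g$ orthogonal to no root outside $\Phi_0$, and choose $\Phi^+$ to contain all roots with $\langle\xi,\alpha\rangle>0$. Then $\Phi^+\setminus\Phi_0$ is $g$-stable. Divide it into classes, placing $\alpha$ and $\beta$ in the same class when $\ov\alpha$ is a positive multiple of $\ov\beta$. Let $F_g$ be the set of class sums.

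\begin{lemma}\label{lem:zonotope}
We have $F_g\subset Q^g$, $\ov\rho=\rho-\rho_0$, and $\Pi_\Phi^g=\rho_0-\rho+Z(F_g)$.
\end{lemma}

\begin{proof}
Each class is $g$-stable, so its sum lies in $Q^g$ and equals the sum of the projections of its elements. Adding over all classes gives $2\ov\rho=2\rho-2\rho_0$. Now apply \eqref{eq:average} to $\Pi_\Phi=-\rho+Z(\Phi^+)$ and merge the parallel segments.
\end{proof}

We use the following form of the results of Shephard and Stanley on tilings of zonotopes.

\begin{theorem}[{\cite{Stanley}, \cite[Proposition 3.1]{ABM}}]\label{thm:tiling}
Let $F\subset M$ be finite and let $u$ be a rational vector. Then $\Vol Z(F)=\sum_I\Vol(\square I)$, summed over the bases $I$ of $F$. For every positive integer $t$,
\[
|\,t(u+Z(F))\cap M\,|=\sum_I\Vol(\square I)\,t^{|I|},
\]
summed over the linearly independent $I\subseteq F$ with $tu\in M+\Span I$.
\end{theorem}

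\begin{definition}
A \emph{flat} is a subspace $Y\subseteq V^g$ spanned by projections of roots. Let $\mathcal B(Y)$ be the collection of subsets $B\subseteq\Phi^+$ that project bijectively onto a basis of $Y$, and put
\[
v(Y):=\sum_{B\in\mathcal B(Y)}\Vol(\square\ov B)>0.
\]
\end{definition}

\begin{proposition}\label{prop:flats}
Every flat satisfies $v(Y)=\Vol Z(F_g\cap Y)$; in particular $v(V^g)=\Vol\Pi_\Phi^g$. Moreover,
\[
\ehr_g(t)=\sum_{Y\,:\,t\rho_0\in M+Y}v(Y)\,t^{\dim Y}.
\]
For even $t$, every flat occurs in this sum.
\end{proposition}

\begin{proof}
Each vector of $F_g$ is a sum of projected roots pointing in the same direction. By multilinearity of the determinant, $v(Y)$ is the sum of $\Vol(\square I)$ over the bases $I\subseteq F_g$ of $Y$. This proves the first claim. Translating by $t\rho$ and using $2\rho\in Q$, Lemma \ref{lem:zonotope} gives $\ehr_g(t)=|t(\rho_0+Z(F_g))\cap M|$. Apply Theorem \ref{thm:tiling} and group the sets $I$ by their span. The last claim holds because $2\rho_0\in Q$.
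\end{proof}

\section{The volumes of the fixed polytopes of $\Pi_\Phi$}\label{sec:volume}

The number $v(Y)$ is a sum of absolute values of determinants. Our first lemma evaluates the sum of their squares, and our second lemma removes the extra factor. For an admissible lattice $L$, let $Y_L:=\Span\ov L$. This is a flat, since it is spanned by the projections of the roots in $L$.

\begin{lemma}\label{lem:laplacian}
For every admissible lattice $L$,
\[
\sum_{B\in\mathcal B(Y_L),\ B\subseteq L}\EVol(\square\ov B)^2=h_g(L).
\]
\end{lemma}

\begin{proof}
Consider the operator $\Delta(x)=\frac12\sum_{\alpha\in\Phi\cap L}\langle\alpha,x\rangle\alpha$. It is self-adjoint, and it commutes with $g$ and with the Weyl group of $\Phi\cap L$. It therefore acts as a scalar on the span of each irreducible component, and the scalar is constant along each $g$-orbit of components. Taking traces shows that it is $h(\Psi_i)$ on $\Span\Psi_i$. Since $Y_L=\bigoplus_i(\Span\Psi_i)^g$, the determinant of $\Delta$ on $Y_L$ is $h_g(L)$.

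On the other hand, for $y\in Y_L$ we have
\[
\Delta(y)=\ov{\Delta(y)}=\sum_{\alpha\in\Phi^+\cap L}\langle\ov\alpha,y\rangle\,\ov\alpha .
\]
Thus $\Delta|_{Y_L}=XX^{T}$, where the columns of $X$ are the vectors $\ov\alpha$ in an orthonormal basis of $Y_L$. The Cauchy--Binet formula finishes the proof.
\end{proof}

\begin{lemma}\label{lem:mobius}
Every finite abelian group $A$ satisfies $\sum_{A'\leq A}c(A/A')=1/|A|$.
\end{lemma}

\begin{proof}
By M\"obius inversion in subgroup lattices, it suffices to prove $c(A)=\sum_{A'\leq A}\mu(0,A')/|A/A'|$ for all $A$. Both sides are multiplicative over the $p$-parts, so let $A$ be a $p$-group. By \cite{PHall}, $\mu(0,A')$ equals $(-1)^kp^{\binom k2}$ if $A'\cong(\Z/p)^k$, and it vanishes if $A'$ is not elementary abelian. The number of subgroups isomorphic to $(\Z/p)^k$ is the Gaussian binomial coefficient $\binom{r_p}{k}_p$. By the $q$-binomial theorem, the sum is
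\[
\frac1{|A|}\sum_{k}\binom{r_p}{k}_p\,p^{\binom k2}(-p)^k=\frac1{|A|}\prod_{i=1}^{r_p}(1-p^i).\qedhere
\]
\end{proof}

For a flat $Y$, let $(\ov Q\cap Y)^*$ be the dual of the lattice $\ov Q\cap Y$ inside $Y$. It contains $M\cap Y$, because $\langle y,\ov q\rangle=\langle y,q\rangle$ for $y\in V^g$. Put
\[
d(Y):=[(\ov Q\cap Y)^*:M\cap Y]=\covol(\ov Q\cap Y)\,\covol(M\cap Y).
\]
The same identity shows that $d(V^g)=[(Q^*)^g:M^g]$. We write $\tor$ for the torsion subgroup.

\begin{proposition}\label{prop:v}
Every flat $Y$ satisfies
\[
v(Y)=\frac1{d(Y)}\sum_{L\text{ admissible},\ Y_L=Y}c(\tor(Q/L))\,h_g(L).
\]
\end{proposition}

\begin{proof}
Let $Q_Y=\{q\in Q:\ov q\in Y\}$. Averaging maps $Q_Y$ onto $\ov Q\cap Y$ with kernel $Q_0$. For $B\in\mathcal B(Y)$, let
\[
i_B:=[\ov Q\cap Y:\Z\ov B]=[Q_Y:Q_0+\Z B].
\]
The number $\EVol(\square\ov B)$ equals both $i_B\covol(\ov Q\cap Y)$ and $\Vol(\square\ov B)\covol(M\cap Y)$. Multiplying these two expressions, and then applying Lemma \ref{lem:mobius} to $Q_Y/(Q_0+\Z B)$, we get
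\[
\Vol(\square\ov B)=\frac{\EVol(\square\ov B)^2}{d(Y)\,i_B}
=\frac{\EVol(\square\ov B)^2}{d(Y)}\sum_{Q_0+\Z B\,\subseteq\,L\,\subseteq\,Q_Y}c(Q_Y/L).
\]
The lattices in this sum are exactly the admissible lattices that contain $B$ and have $Y_L=Y$. For each of them $Q_Y/L=\tor(Q/L)$, since $Q_Y/L$ is finite and $Q/Q_Y$ is torsion-free. Now sum over $B$, exchange the two sums, and apply Lemma \ref{lem:laplacian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Y=V^g$ in Propositions \ref{prop:flats} and \ref{prop:v}. An admissible lattice has $Y_L=V^g$ exactly when it has finite index in $Q$.
\end{proof}

The same two propositions give the whole quasipolynomial.

\begin{theorem}\label{thm:ehrhart}
For every root system $\Phi$ and every $g\in\Aut(\Phi)$,
\[
\ehr_g(t)=\sum_L\frac{c(\tor(Q/L))\,h_g(L)}{d(Y_L)}\;t^{\dim Y_L}.
\]
The sum is over all admissible $L$ if $t$ is even, and over those with $\rho_0\in M+Y_L$ if $t$ is odd.
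\end{theorem}

\begin{example}\label{ex:A}
Let $\Phi=A_{n-1}$ and $M=Q$, and let $\sigma\in S_n$ have cycle lengths $l_1,\ldots,l_m$. Here $Q_0$ is generated by roots. So if $L$ is admissible of finite index, its roots $e_i-e_j$ form a connected graph on $[n]$, which forces $L=Q$. We have $h_\sigma(Q)=n^{m-1}$. The lattice $Q^*$ is the projection of $\Z^n$ to $V$, and the coordinate sum on $\Z^n$ induces an isomorphism $Q^*/Q\cong\Z/n$. The image of $(Q^*)^\sigma$ is generated by $l_1,\ldots,l_m$, so $[(Q^*)^\sigma:Q^\sigma]=n/\gcd(l_1,\ldots,l_m)$. Theorem \ref{thm:main} becomes \eqref{eq:ASV}.
\end{example}

\begin{example}\label{ex:E6}
Let $\Phi=E_6$ and $M=Q$. The proper subsystems of full rank are $36$ copies of $A_5\times A_1$ and $40$ copies of $A_2^3$. They generate lattices of index $2$ and $3$, respectively. For $g=1$ we recover the known value \cite{DP,CD}
\[
\Vol\Pi_{E_6}=\tfrac13\left(12^6-\tfrac12\cdot36\cdot6^5\cdot2-\tfrac23\cdot40\cdot3^6\right)=895536.
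\]
A given root lies in the $A_1$ factor of one copy of $A_5\times A_1$, in the $A_5$ factor of $15$ copies, and in $10$ copies of $A_2^3$. Its reflection $s$ therefore has
\[
\Vol\Pi_{E_6}^s=\tfrac13\left(12^5-\tfrac12(6^5+15\cdot6^4\cdot2)-\tfrac23\cdot10\cdot3^5\right)=74628.
\]
\end{example}

\section{The fixed polytopes of classical type}\label{sec:classical}

Throughout this section, we are in one of the four cases of Theorem \ref{thm:classical}, and $a:=N-2(l_1+\cdots+l_m)$.

\subsection{The generators}

\begin{lemma}\label{lem:generators}
The lattice $M^g$ has a basis $f_1,\ldots,f_m$ such that, up to signs, $F_g$ consists of the nonzero vectors among
\[
l_kf_j\pm l_jf_k\quad(1\leq j<k\leq m),\qquad\qquad(a+l_k)f_k\quad(1\leq k\leq m).
\]
\end{lemma}

\begin{proof}
In types $B$, $C$, $D$, the roots up to sign are $e_i\pm e_{i'}$ and $\kappa e_i$, where $\kappa=1,2,0$ respectively and zero vectors are ignored. After conjugating $g$ by sign changes, we may assume that its positive cycles carry no minus signs. Let $f_k$ be the sum of the $e_i$ in the $k$th positive cycle. Then $\ov{e_i}=f_k/l_k$ on that cycle, and $\ov{e_i}=0$ on the negative cycles. The roots joining the $j$th and $k$th cycles contribute $l_jl_k(f_j/l_j\pm f_k/l_k)$. In the direction $f_k$, we get $(l_k-1)f_k$ from the roots $e_i+e_{i'}$ inside the cycle, $2l_0f_k$ from the roots joining it to negative cycles, and $\kappa f_k$ from the roots $\kappa e_i$. The total is $(a+l_k)f_k$, since $a=2l_0+\kappa-1$.

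For $g=-\sigma$, let $f_k$ be the alternating sum of the $e_i$ along the cycle of length $2l_k$. Then $\ov{e_i}=\pm f_k/2l_k$ on that cycle, with each sign occurring $l_k$ times, and $\ov{e_i}=0$ on the cycles of odd length. The roots joining the $j$th and $k$th cycles contribute $2l_jl_k(f_j/2l_j\pm f_k/2l_k)$. In the direction $f_k$, we get $l_kf_k$ from the roots inside the cycle, and $l_0f_k=af_k$ from the roots joining it to cycles of odd length.
\end{proof}

\subsection{The volume}

For $S\subseteq[m]$, put $N_S:=a+2\sum_{k\in S}l_k$ and
\[
U_S:=N_S^{|S|}-\sum_{k=1}^{|S|}(2k-3)!!\,E_k(l_j:j\in S)\,N_S^{|S|-k},\qquad U_\emptyset:=1.
\]

\begin{lemma}\label{lem:U}
The vectors of Lemma \ref{lem:generators} with all indices in $S$ generate a zonotope whose $|S|$-dimensional volume is $U_S$.
\end{lemma}

\begin{proof}
Put $u_k=f_k/l_k$. The generators are the vectors $u_j\pm u_k$ with weight $l_jl_k$ and the vectors $u_k$ with weight $l_k(a+l_k)\geq0$. Regard $u_j-u_k$ as a positive edge, $u_j+u_k$ as a negative edge, and $u_k$ as a half-edge on the vertex set $S$. A cycle is \emph{unbalanced} if it has an odd number of negative edges. A set of these vectors is a basis exactly when each connected component is either a tree with one half-edge, or a graph with no half-edges and a single cycle, which is unbalanced. Its determinant in the basis $(u_k)$ is then $\pm2^b$, where $b$ is the number of cycles; see \cite{Zaslavsky} and \cite[Proposition 4.1]{ABM}.

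The number $2^b$ also counts the bijections that assign to each vertex an incident edge or half-edge of the basis. Hence the volume is a weighted count of the ways for each vertex $k$ to choose an incident generator so that every resulting directed cycle is unbalanced. (Two vertices choosing the same edge would create a balanced directed cycle.) Passing to the basis $(f_k)$ divides determinants by $\prod_{k\in S}l_k$. So vertex $k$ contributes the factor $l_j$ if it chooses an edge to $j$, and $a+l_k$ if it chooses its half-edge.

Now forget the signs, and record the choices as a function $\varphi:S\to S\cup\{0\}$. We split the half-edge at $k$ into the option $\varphi(k)=0$, of weight $a$, and the option $\varphi(k)=k$, of weight $l_k$. Exactly half of the sign patterns on a directed cycle of length at least $2$ are unbalanced. With $x_0=a$ and $x_j=2l_j$, the volume is therefore
\[
\sum_{\varphi}2^{-\cyc(\varphi)}\prod_{k\in S}x_{\varphi(k)},
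\]
where $\cyc(\varphi)$ counts the cycles of $\varphi$, including fixed points.

Expand $2^{-\cyc(\varphi)}=(1-\frac12)^{\cyc(\varphi)}$ by marking a set of cycles, each with weight $-\frac12$. A function with marked cycles amounts to a subset $T\subseteq S$, a permutation of $T$, and an arbitrary function from $S\setminus T$ to $S\cup\{0\}$. The sum of $z^{\cyc}$ over the permutations of a $k$-element set is $z(z+1)\cdots(z+k-1)$. For $z=-\frac12$ and $k\geq1$, this is $-(2k-3)!!/2^k$. Thus a set $T$ of size $k\geq1$ contributes $-(2k-3)!!\,N_S^{|S|-k}\prod_{j\in T}l_j$, and the empty set contributes $N_S^{|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Combine Lemmas \ref{lem:zonotope}, \ref{lem:generators}, and \ref{lem:U}, with $S=[m]$ and $N_S=N$.
\end{proof}

\subsection{The lattice points}

For a nonempty set $J\subseteq[m]$, let $l_J$ be the sum and $\gamma_J$ the greatest common divisor of the $l_j$ with $j\in J$. Call a set partition \emph{compatible} if $\gamma_J$ divides $\sum_{j\in J}\binom{l_j}2$ for each of its blocks $J$. This is the condition found in type $A$ in \cite{ASuV}.

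\begin{theorem}\label{thm:classicalehrhart}
For even $t$,
\[
\ehr_g(t)=\sum_{S\subseteq[m]}U_S\sum_{\pi}t^{m-|\pi|}\prod_{J\in\pi}2^{|J|-1}\,\gamma_J\,l_J^{|J|-2},
\]
where $\pi$ ranges over the set partitions of $[m]\setminus S$. For odd $t$, we have $\ehr_g(t)=0$ if $N$ is even and $l_0>0$. Otherwise the same formula holds with $\pi$ restricted to compatible partitions.
\end{theorem}

\begin{proof}
The subspaces spanned by the vectors $u_j\pm u_k$ and $u_k$ are
\[
Y=\Big\{\sum_ky_kf_k\ :\ \sum_{k\in J}\epsilon_kl_ky_k=0\text{ for all }J\in\pi\Big\}.
\]
They are indexed by a set $S$, a partition $\pi$ of $[m]\setminus S$, and signs $\epsilon_k$ for $k\notin S$, taken up to negating a whole block. Such a subspace has dimension $m-|\pi|$. It is a flat unless $S=\{k\}$ and $a+l_k=0$, and in that case $U_S=0$.

The generators in $Y$ are those with indices in $S$, together with $l_k\epsilon_jf_j-l_j\epsilon_kf_k$ for $j<k$ in a common block. So $Z(F_g\cap Y)$ and the lattice $M\cap Y$ both split as products. The factor for $S$ has volume $U_S$. In the basis $(\epsilon_kf_k)$, the factor for $J$ is a translate of the fixed polytope of a permutation with cycle lengths $(l_j)_{j\in J}$, by Lemma \ref{lem:zonotope}. By \eqref{eq:ASV}, we conclude that $v(Y)=U_S\prod_J\gamma_Jl_J^{|J|-2}$. Each block has $2^{|J|-1}$ choices of signs, so Proposition \ref{prop:flats} gives the formula for even $t$.

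For odd $t$ we must decide when $\rho_0\in M+Y$, or equivalently $\rho_0\in\Z^n+Y$. On the support of $f_k$, the system $\Phi_0$ is one copy of $A_{l_k-1}$, or two copies when $g=-\sigma$. On the set $R$ of the remaining $l_0$ coordinates, it is $B_{l_0}$, $C_{l_0}$, $D_{l_0}$, or $A_{l_0-1}$, according to the case. In all four cases,
\[
\rho_0\equiv\sum_{k=1}^m\frac{l_k-1}2f_k+\frac{N-1}2\sum_{i\in R}e_i\pmod{\Z^n}.
\]
Vectors in $Y$ vanish on $R$, so no flat contributes if $N$ is even and $l_0>0$. Otherwise, $Y$ contributes exactly when there are integers $z_k$ with $\sum_{k\in J}\epsilon_kl_k(z_k+\frac{l_k-1}2)=0$ for every block $J$. This says that $\gamma_J$ divides $\sum_{k\in J}\epsilon_k\binom{l_k}2$. The signs are irrelevant, since $\gamma_J$ divides $2\binom{l_k}2$.
\end{proof}

\begin{example}
For $\Phi=A_3$ and $g=-(12)(34)$, we have $N=4$, $l_0=0$, and $l_1=l_2=1$. The fixed polytope is the octagon cut out of $\Pi_4$ by $x_1+x_2=5$. Its volume is $16-8-1=7$, and $\ehr_g(t)=7t^2+4t+1$. For $t=1$ this counts the $12$ pairs $(x_1,x_3)\in[4]^2\setminus\{1,4\}^2$.
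\end{example}

\section{The volumes of the fixed polytopes of $\Pi(\lambda)$}\label{sec:orbits}

The polytope $\Pi(\lambda)$ is usually not a zonotope, so we cut it along the Coxeter fan instead. Use the coordinates $x=\sum_ix_i\omega_i$. Then $\Lambda=\Z^r$, and the dominant chamber is $C=\R_{\geq0}^r$, with faces $C_K=\{x\in C:x_k=0\text{ for }k\in K\}$. By \cite[Proposition 8.44]{BHall},
\begin{equation}\label{eq:dominant}
D(\lambda):=\Pi(\lambda)\cap C=\{x\in C:\lambda-x\text{ is a nonnegative combination of simple roots}\}.
\end{equation}
Let $\delta_K(\lambda)$ be the Lebesgue measure of $D(\lambda)\cap C_K$ in $\R^{[r]\setminus K}$. The $|W|$ images of $D(\lambda)$ tile $\Pi(\lambda)$, so $\delta_\emptyset=[\Lambda:Q]\,\mathcal V/|W|$.

\begin{lemma}\label{lem:derivative}
If all $\lambda_i>0$, then $\delta_K(\lambda)=\partial_K\delta_\emptyset(\lambda)$.
\end{lemma}

\begin{proof}
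If $y$ and $\lambda-y$ lie in $C$, then \eqref{eq:dominant} gives $D(\lambda)\cap(y+C)=y+D(\lambda-y)$. For small $\varepsilon>0$, we use this to measure the set $\{x\in D(\lambda):x_k<\varepsilon\text{ for }k\in K\}$ in two ways. Inclusion--exclusion and Fubini's theorem give
\[
\sum_{S\subseteq K}(-1)^{|S|}\,\delta_\emptyset\Big(\lambda-\varepsilon\sum_{k\in S}\omega_k\Big)=\int_{[0,\varepsilon]^K}\delta_K(\lambda-y)\,dy .
\]
Divide by $\varepsilon^{|K|}$ and let $\varepsilon\to0$. The left side tends to $\partial_K\delta_\emptyset(\lambda)$, since $\delta_\emptyset$ is a polynomial. Each fundamental weight is a nonnegative combination of simple roots. So with $\eta=\varepsilon/\min_i\lambda_i$, we have $(1-\eta)D(\lambda)\subseteq D(\lambda-y)\subseteq D(\lambda)$ throughout the integral. Hence the right side tends to $\delta_K(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
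By \eqref{eq:average}, $\Pi(\lambda)^w$ is the convex hull of the points $\ov{u\lambda}$ for $u\in W$. Its volume is thus continuous in $\lambda$, and we may assume that all $\lambda_i>0$.

The space $V^w$ is an intersection of reflecting hyperplanes \cite[Section 1.12]{Humphreys}, so the cones $\tau$ in the statement tile it. If $\tau=uC_K$ with $u\in W$, then $u$ maps $D(\lambda)\cap C_K$ onto $\Pi(\lambda)\cap\tau$, and it maps $\Z^{[r]\setminus K}$ onto $\Lambda^w$. By Lemma \ref{lem:derivative}, the volume of $\Pi(\lambda)^w$ with respect to the lattice $\Lambda^w$ is
\[
\frac{[\Lambda:Q]}{|W|}\sum_\tau\partial_\tau\mathcal V(\lambda).
\]
To pass to the lattice $Q^w$, divide by $[\Lambda^w:Q^w]=[Q+\Lambda^w:Q]$.
\end{proof}

In type $A_{n-1}$ we have $\mathcal V(\lambda)=\sum_bA_b\prod_i\lambda_i^{b_i}/b_i!$, where the $A_b$ are the mixed Eulerian numbers. These are positive integers with a combinatorial interpretation \cite[Sections 16--17]{Postnikov}. We obtain a positive formula for the convex hull of any $S_n$-orbit.

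\begin{corollary}
Let $\sigma\in S_n$ have cycle lengths $l_1,\ldots,l_m$. For each of the $m!$ linear orders $\prec$ on its cycles, let $\chi_\prec\in\{0,1\}^{n-1}$ have its zeros at the partial sums of the cycle lengths, taken in that order. Then
\[
\Vol\Pi(\lambda)^\sigma=\frac{\gcd(l_1,\ldots,l_m)}{n!}\sum_{\prec}\ \sum_{b_1+\cdots+b_{n-1}=m-1}A_{b+\chi_\prec}\prod_{i=1}^{n-1}\frac{\lambda_i^{b_i}}{b_i!}.
\]
\end{corollary}

\begin{proof}
A cone spanning $V^\sigma$ is determined by the order $\prec$ that lists the cycles by decreasing value of their coordinates. Its set $K$ is the support of $\chi_\prec$. By Example \ref{ex:A}, $[\Lambda:Q+\Lambda^\sigma]=\gcd(l_1,\ldots,l_m)$.
\end{proof}

\begin{example}
Each of the $36$ reflecting hyperplanes of $E_6$ contains $|W|/72$ conjugates of each facet of $C$. Euler's identity gives $\sum_k\partial_{\{k\}}\mathcal V(\rho)=6\mathcal V(\rho)$. So Theorem \ref{thm:orbits} yields $\Vol\Pi_{E_6}^s=6\cdot895536/72=74628$, in agreement with Example \ref{ex:E6}.
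\end{example}

\section{Closing remarks}\label{sec:closing}

\subsection{Slices fixed by subgroups of $\Aut(\Phi)$}

Sections \ref{sec:zonotope} and \ref{sec:volume} never use that the group generated by $g$ is cyclic. Theorems \ref{thm:main} and \ref{thm:ehrhart} therefore hold for the slice fixed by any subgroup of $\Aut(\Phi)$, with fixed points, orbits, and averages taken with respect to that subgroup.

\subsection{Effectiveness of the equivariant $H^*$-series}

Let a finite group $G$ act on a lattice $\tM$, preserving a surjective homomorphism $\mathrm{ht}:\tM\to\Z$. Let $P$ be a $G$-invariant lattice polytope of full dimension in the hyperplane $\mathrm{ht}=1$. Stapledon \cite{Sta11} defined
\[
H^*(z)(g):=\det(1-zg)\sum_{t\geq0}|tP^g\cap\tM|\,z^t .
\]
He showed that each of the following conditions implies the next (see \cite[Theorem 1.1]{Sta23}):
\begin{enumerate}
\item[(i)] some $G$-invariant Laurent polynomial is nondegenerate with respect to $P$;
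\item[(ii)] every coefficient of $H^*(z)$ is the character of a representation of $G$;
\item[(iii)] $H^*(z)$ is a polynomial.
\end{enumerate}
He conjectured that they are equivalent. Both converses fail in general \cite{EKS,Clarke}, but they hold for $S_n$ acting on $\Pi_n$ \cite{ASuV}. We extend this to all types and all dilates. For $P=k\Pi_\Phi$, we take $M=Q$ and $\tM=\{(x,t):t\in\Z,\ x\in tk\rho+Q\}$.

\begin{theorem}\label{thm:effective}
Let $W\subseteq G\subseteq\Aut(\Phi)$ and $k\geq1$. For $P=k\Pi_\Phi$, conditions (i), (ii), and (iii) are equivalent. They hold if and only if $k$ is even or $\Phi$ is $A_1$, $A_2$, or $G_2$.
\end{theorem}

\begin{proof}
We use two facts from \cite[Theorem 1.4 and the discussion after it]{Sta23}. A $G$-invariant regular lattice triangulation implies (i), and in dimension $2$ condition (iii) implies (i). For $A_1$, the segment itself is such a triangulation. For even $k$, the center of each face is $k/2$ times a sum of roots, so the barycentric subdivision is one.

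Let $k$ be odd, and call a flat $Y$ \emph{bad} if $\rho_0\notin Q+Y$. By Proposition \ref{prop:flats}, $\ehr_g(kt)$ is the sum of a polynomial of degree $\dim V^g$ and
\[
\frac{(-1)^t}2\sum_{Y\text{ bad}}v(Y)(kt)^{\dim Y}.
\]
There is no cancellation here, since $v(Y)>0$. The factor $\det(1-zg)$ vanishes to order $1+\dim V^g$ at $z=1$, and to order $\dim V^{-g}$ at $z=-1$. So $H^*(z)(g)$ is a polynomial if and only if every bad flat has $\dim Y<\dim V^{-g}$.

Suppose there are two orthogonal simple roots $\alpha,\beta$, and let $g$ be the reflection in $\alpha$. Then $\rho_0=\alpha/2$, so the flat $\R\beta$ is bad, and (iii) fails. The remaining systems of rank at least $2$ are $A_2$, $B_2$, and $G_2$. For $B_2$, a rotation of order $4$ has $\rho_0=\rho\notin Q$ and $V^{-g}=0$, so (iii) fails again.

For $A_2$ and $G_2$ we have $\rho\in Q$. Since $\rho_0=\rho-\ov\rho$, the flat $V^g$ is never bad. The identity has no bad flats. So a bad flat must be $Y=0$ with $g$ a reflection, and then $\dim V^{-g}=1$. Thus (iii) holds, and hence so does (i).
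\end{proof}

\subsection{The equivariant volumes of an arbitrary lattice polytope}

The value $H^*(1)(g)$ is a renormalization of $\Vol P^g$. Stapledon conjectured that it is always a nonnegative integer, and that $H^*(1)$ is a permutation character whenever (ii) holds \cite[Conjectures 12.3 and 12.2]{Sta11}. For $\Pi_n$, both statements were verified in \cite{ASuV}. Comparing the fixed lattice with the projected lattice, as in Section \ref{sec:volume}, proves the first one in general.

\begin{proposition}
For all $P$, $G$, and $g\in G$, the number $H^*(1)(g)$ is a positive integer.
\end{proposition}

\begin{proof}
Let $\Gamma=\tM^g$ have rank $m+1$, and let $\Gamma'\supseteq\Gamma$ and $K$ be the image and the kernel of averaging on $\tM$. By \eqref{eq:average}, $P^g$ is an $m$-dimensional lattice polytope for $\Gamma'$. So $(1-z)^{m+1}$ times its Ehrhart series for $\Gamma'$ tends to a positive integer $\nu$ as $z\to1^-$. By a Riemann sum, $\nu$ is the integral of $e^{-\mathrm{ht}}$ over the cone on $P^g$, divided by $\covol\Gamma'$. The corresponding limit for $\Gamma$ is therefore $\nu/[\Gamma':\Gamma]$.

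Next, $\det(1-zg)/(1-z)^{m+1}$ tends to the determinant of $1-g$ on $K$. This determinant is positive, so it equals $[K:(1-g)K]$. Finally, $(1-g)\tM\subseteq K$, and
\[
(1-g)\tM/(1-g)K\cong\tM/(K+\Gamma)\cong\Gamma'/\Gamma .
\]
Hence $H^*(1)(g)=[K:(1-g)\tM]\cdot\nu$.
\end{proof}

We prove the second conjecture only under the stronger hypothesis (i). This suffices for all the actions in Theorem \ref{thm:effective}. The last step of the proof is the method of invariant Morse approximation of Roberts \cite{Roberts}.

\begin{proposition}
If (i) holds, then $H^*(1)$ is a permutation character.
\end{proposition}

\begin{proof}
Let $f=\sum_{u\in P\cap\tM}a_ux^u$ be invariant and nondegenerate, and let $R$ be the semigroup algebra of the cone on $P$. Let $E$ be the dual space of $\tM\otimes\C$, and put $f_\xi=\sum_ua_u\xi(u)x^u$ for $\xi\in E$. As $\xi$ runs over a basis of $E$, these elements form a system of parameters of the Cohen--Macaulay ring $R$ (see \cite{Batyrev} and the proof of \cite[Theorem 1.4]{Sta23}). So $R\cong H\otimes\mathrm{Sym}(E)$, compatibly with the actions of $G$ and $\mathrm{Sym}(E)$, where $H$ has graded character $H^*(z)$.

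Let $b$ be the sum of the vertices of $P$. It is $G$-fixed, so the algebra $R/(f_\xi-\xi(b):\xi\in E)$ is isomorphic to $H$ as a representation. At a point of $\operatorname{Spec}R$ outside the torus, all monomials off some facet of the cone vanish, and the functional $\xi$ defining that facet has $f_\xi=0\neq\xi(b)$. Thus our algebra is supported at finitely many points $x$ of the torus. Its local ring at $x$ is the Milnor algebra, at $0\in E$, of the function
\[
y\longmapsto\sum_ua_ux^ue^{y(u)}-y(b),
\]
which is invariant under the stabilizer of $x$. Induction of representations preserves permutation representations. So it suffices to prove the following claim. If a holomorphic germ $\phi$ on $E$ is invariant under $G'\subseteq G$ and has an isolated critical point at $0$, then its Milnor algebra is a permutation representation of $G'$.

We argue by induction on the Milnor number. Since $E$ is defined over $\R$, it has an invariant nondegenerate quadratic form $q$. Consider the direct sum of the Milnor algebras of $\phi+\varepsilon q$ at its critical points in a small invariant ball. For small $\varepsilon$, these form a flat family of complete intersections, so the representation of $G'$ does not depend on $\varepsilon$. For small $\varepsilon\neq0$, the origin is a nondegenerate critical point and contributes the trivial representation. Every other critical point has smaller Milnor number than $\phi$. By the inductive hypothesis applied to its stabilizer, its orbit contributes a permutation representation.
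\end{proof}

\end{document}
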